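\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb{K}}
\def\gg{\mathfrak{g}}
\DeclareMathOperator{\aut}{Aut}

\title[Extremal $3$-Zomorrodian curves]{An elementary proof of the structure theorem for extremal $3$-Zomorrodian curves of elliptic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be a curve of genus $\gg\ge2$ over an algebraically closed field of characteristic $p\ge0$, and let $G$ be a $d$-group of automorphisms of $\cX$, where $d\ne p$ is an odd prime. Korchm\'aros and Montanucci extended Zomorrodian's bound $|G|\le9(\gg-1)$ to this setting. They also determined $G$ when equality holds and the quotient of $\cX$ by a central subgroup of order $3$ is elliptic. Their proof depends on classification theorems for finite $3$-groups and on a computer calculation. We give a short proof which needs neither: the group has two generators of order $3$, and its presentation is found by expanding their cubes. The proof covers every genus and leaves a single presentation in each of the two cases. We also show that both cases occur, and that infinitely many extremal curves are not of elliptic type.
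\end{abstract}

\maketitle

\noindent{\em Keywords}: Algebraic curves, automorphism groups, finite $3$-groups, elliptic curves.

\vspace{0.2cm}\noindent{\em Subject classifications}: 14H37, 14H05, 20D15.

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of characteristic $p\ge0$, and curves over $\K$ are projective, irreducible and nonsingular. We consider a curve $\cX$ of genus $\gg\ge2$ and a subgroup $G$ of $\aut(\cX)$ whose order is a power of an odd prime $d\neq p$.

For Riemann surfaces, Zomorrodian \cite{zr,zr1} obtained the bound $|G|\le 9(\gg-1)$ by means of Fuchsian groups. Korchm\'aros and Montanucci \cite{KM} proved it over any $\K$. Equality forces $d=3$, so that $\gg=3^h+1$ and $|G|=3^{h+2}$ for some $h$. In their terminology, $\cX$ is then an \emph{extremal $3$-Zomorrodian curve}, and it is of \emph{elliptic type} if $\cX/Z$ is elliptic for some central subgroup $Z$ of $G$ of order $3$.

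The main result of \cite{KM}, Theorems 5.5 and 5.6 there, describes $G$ by generators and relations when $\cX$ is of elliptic type and $h\geq4$. There are two cases, according as the center of $G$ has order $9$ or $3$. The proof locates $G$ in lists of $3$-groups due to Blackburn \cite{Bl} and to Qu, Yang, Xu and An \cite{Qu}, with the help of results from \cite{Xu}. The other entries in those lists are discarded by a study of fixed points, a count of elements of order $3$, and an induction whose first step is a MAGMA computation.

Here we derive the presentation directly. The Riemann--Hurwitz formula gives the bound (Theorem \ref{bound}) and shows that an extremal $G$ is generated by two elements $a,b$ of order $3$ (Lemma \ref{gen}). The point of the proof is to write them symmetrically as
$$a=\beta s_1,\qquad b=\beta s_1^{-1},$$
where $s_1$ induces a translation of $\cX/Z$. The equations $a^3=b^3=1$ then turn into those defining relations of $G$ which do not involve $h$ (Lemma \ref{rel}). The remaining two are forced by the order of $G$ (Lemma \ref{pow}). Only elementary group theory is needed, and no lifting to characteristic zero is used.

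The outcome, Theorem \ref{main}, is slightly stronger than the original. It includes the genera $10$ and $28$, and it selects one of the three groups which \cite[Theorem 5.6]{KM} allows when the center has order $3$; see Remark \ref{compare}. The existence of infinite families of both types is proved in Propositions \ref{exist} and \ref{nonell}.

Several ingredients are borrowed. For Riemann surfaces, generation by two elements of order $3$ is a familiar consequence of the signature $(3,3,9)$; see \cite{zr1,MZ}. The subgroup $H$ of Lemma \ref{transl} is the one used in \cite{KM}. Forming the commutators $s_{i+1}=[s_i,\beta]$ and expanding a power of $\beta s_1$ is a technique of Blackburn \cite{Bl}. Presentations for the analogous problem on double covers of complex elliptic curves can be found in \cite{TW}. Our constructions follow the plan of \cite{KM}: a Kummer extension and its central quotients for the elliptic type, and unramified abelian covers, an idea going back to Macbeath \cite{Mac}, for the other type.

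\section{Background and Preliminary Results}
\subsection{Background on curves}
We use the following standard facts, in which the curves may have any genus.

\begin{result}[{\cite[Chapter 11]{HKT}}]\label{RH}
Let $G$ be a finite subgroup of $\aut(\cX)$ with $p\nmid|G|$. Its point stabilizers are cyclic. If $e_1,\dots,e_r$ are the orders of the nontrivial ones, one for each short orbit, then
\begin{equation}\label{eqRH}
2\gg(\cX)-2=|G|\mu,\qquad \mu=2\gg(\cX/G)-2+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}
\end{result}

\begin{result}[{\cite[Chapter III]{Sil}}]\label{ell}
Let $\cE$ be an elliptic curve with origin $O$.
\begin{itemize}
\item[(i)] The automorphisms $\rho$ of $\cE$ fixing $O$ are additive and form a group of order dividing $24$. Every automorphism of $\cE$ has the form $P\mapsto\rho(P)+Q$.
\item[(ii)] Every nonzero endomorphism of $\cE$ is surjective. If $p\ne3$, multiplication by $3$ is unramified, with kernel $\cE[3]\cong C_3\times C_3$.
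\item[(iii)] A divisor $\sum n_P(P)$ of degree zero is principal if and only if $\sum n_PP=O$.
\end{itemize}
\end{result}

If $\omega\in\aut(\cE)$ has order $3$ and fixes $O$, then $(\omega^2+\omega+1)(\omega-1)=0$, and (ii) gives
\begin{equation}\label{omega}
\omega^2+\omega+1=0.
\end{equation}
In particular, every map $P\mapsto\omega(P)+Q$ has order $3$.

The next two facts are needed only for the constructions in Section \ref{families}.

\begin{result}[{\cite[Corollary III.7.4]{St}}]\label{kummer}
Let $p\ne3$, and let $f$ be a nonzero function on an elliptic curve $\cE$ whose order is prime to $3$ at exactly $r>0$ points. Then $y^3=f$ defines a cyclic cubic cover of $\cE$ of genus $r+1$.
\end{result}

\begin{result}[{see \cite{PS}}]\label{unram}
Let $p\nmid n$. In an algebraic closure of $\K(\cX)$ there is a largest unramified abelian extension of $\K(\cX)$ of exponent dividing $n$. Its Galois group is $C_n^{\,2\gg(\cX)}$.
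\end{result}

\subsection{Background on groups}
We write $u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$. In any group,
\begin{equation}\label{cube}
(\beta v)^3=\beta^3\,v^{\beta^2}v^{\beta}v.
\end{equation}
When commutators are central, $(uv)^3=u^3v^3[v,u]^3$ and $[u^3,v]=[u,v]^3$. This gives the following.

\begin{result}\label{cubing}
If the commutator subgroup of a group $H$ lies in a central subgroup of order $3$, then $v\mapsto v^3$ is a homomorphism from $H$ to its center $Z(H)$.
\end{result}

\section{The bound for $d\ne p$}
Let $G$ be a $d$-subgroup of $\aut(\cX)$, where $\gg\ge2$. In \eqref{eqRH} we have $\mu>0$, and every $e_i$ is a power of $d$. If $\cX/G$ is not rational, then $\mu\ge1-1/d$. If it is rational, then $r\ge3$, and $r\geq4$ gives $\mu\ge2-4/d\ge1-1/d$ again. In the remaining case
$$\mu=1-\frac1{e_1}-\frac1{e_2}-\frac1{e_3}\ge1-\frac3d.$$
For $d=3$ the triple $(3,3,3)$ gives $\mu=0$, so the least positive value is $\mu=2/9$, attained only by $(3,3,9)$. We have proved the following.

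\begin{theorem}\label{bound}
Let $\cX$ have genus $\gg\ge2$, and let $G$ be a $d$-subgroup of $\aut(\cX)$ for an odd prime $d\ne p$. Then
$$|G|\le\begin{cases}9(\gg-1)&\text{if }d=3,\\ \frac{2d}{d-3}(\gg-1)&\text{if }d\ge5.\end{cases}$$
If $|G|=9(\gg-1)$, then $d=3$, the curve $\cX/G$ is rational, and $G$ has exactly three short orbits, with stabilizers of orders $3$, $3$ and $9$.
\end{theorem}

\section{Extremal $3$-Zomorrodian curves}
In the rest of the paper $p\neq3$. Let $\cX$ be an extremal $3$-Zomorrodian curve of genus $3^h+1$, and let $G\le\aut(\cX)$ have order $3^{h+2}$. By Theorem \ref{bound}, $G$ is a Sylow $3$-subgroup of $\aut(\cX)$. Pick a point in each short orbit, and let $a,b,c$ generate the stabilizers of these points, of orders $3,3,9$ respectively.

\begin{lemma}\label{gen}
We have $G=\langle a,b\rangle$. Moreover, $G$ is non-abelian and $h\ge2$.
\end{lemma}
\begin{proof}
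Suppose that $a$ and $b$ lie in a maximal subgroup $M$. As $M$ is normal of index $3$, it contains their conjugates. Hence the cyclic cubic cover $\cX/M\to\cX/G$ has at most one branch point. Then \eqref{eqRH} gives $2\gg(\cX/M)-2\le-6+2$, which is impossible. Thus $G=\langle a,b\rangle$.

Since $a^3=b^3=1\ne c^3$, cubing is not an endomorphism of $G$. So $G$ is non-abelian. By Result \ref{cubing}, its quotient by a central subgroup of order $3$ is non-abelian as well. Hence $|G|\ge81$.
\end{proof}

\section{Extremal curves of elliptic type}
Assume now that $Z$ is a central subgroup of $G$ of order $3$ such that $\cE=\cX/Z$ is elliptic. The group $G/Z$ acts faithfully on $\cE$. Let $H$ consist of the elements of $G$ which induce translations of $\cE$.

\begin{lemma}\label{transl}
The subgroup $H$ is normal of index $3$, the group $H/Z$ is abelian, and $a,b,c\notin H$. Every $g\in G\setminus H$ satisfies $g^3\in Z$.
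\end{lemma}
\begin{proof}
By Result \ref{ell}(i), $H$ is normal of index $1$ or $3$, and $H/Z$ is abelian. Neither $a$ nor $b$ is central, by Lemma \ref{gen}, and $c$ has order $9$. So each of $a,b,c$ acts nontrivially on $\cE$. Each also has a fixed point, and hence lies outside $H$. Finally, any $g\notin H$ induces a map $P\mapsto\omega(P)+Q$ with $\omega$ of order $3$, and the cube of this map is trivial by \eqref{omega}.
\end{proof}

From here on the argument is purely group theoretical. Note that Result \ref{cubing} applies to $H$. Replacing $b$ by $b^{-1}$ if necessary, we assume $aH=bH$. Since $|H|$ is odd, $b^{-1}a$ has a unique square root $s_1$ in $H$. Put
$$\beta=as_1^{-1},\qquad s_2=[s_1,\beta],\qquad z=[s_2,s_1].$$
Then $a=\beta s_1$ and $b=\beta s_1^{-1}$, so that $G=\langle\beta,s_1\rangle$. Also $\beta\notin H$, $s_2\in H$ and $z\in Z$.

\begin{lemma}\label{rel}
We have $\beta^3=z$ and $[s_2,\beta]=s_2^{-3}s_1^{-3}$. Furthermore, $H=\langle s_1,s_2\rangle$ and $Z=\langle z\rangle$.
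\end{lemma}
\begin{proof}
Put $s_3=[s_2,\beta]$ and $w=s_1^3s_2^3s_3$. By the definitions,
$$s_1^\beta=s_1s_2,\qquad s_1^{\beta^2}=s_1s_2^2s_3,\qquad s_2s_1=s_1s_2z.$$
By \eqref{cube}, the equation $(\beta s_1^{-1})^3=1$ reads
$$\beta^3=s_1\,s_1^\beta\,s_1^{\beta^2}=s_1\cdot s_1s_2\cdot s_1s_2^2s_3=wz.$$
As $\beta^3\in Z$, we get $w\in Z$. Since cubes of elements of $H$ are central in $H$, so is $s_3$. The equation $(\beta s_1)^3=1$ therefore reads
$$\beta^{-3}=s_1^{\beta^2}s_1^\beta\,s_1=s_1s_2^2s_3\cdot s_1s_2\cdot s_1=wz^2.$$
Multiplying the two equations gives $w^2=1$. Hence $w=1$ and $\beta^3=z$, which are the asserted relations.

The subgroup $\langle s_1,s_2\rangle$ is now normalized by $\beta$ and contains $\beta^3$. It has index at most $3$ in $G$, so it equals $H$.

Suppose that $z=1$. Then $H$ is abelian and $\beta^3=1$. By \eqref{cube}, the map $v\mapsto(\beta v)^3$ is an endomorphism of $H$. It kills $s_1$ and $s_1^\beta$, which generate $H$. So every element of $\beta H$ has order $3$. This is a contradiction, because $c$ or $c^{-1}$ lies in $\beta H$.
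\end{proof}

To treat even and odd $h$ together, let $t_0,t_1,t_2,\dots$ denote the sequence $s_1,s_2,s_1^3,s_2^3,\dots$, that is,
\begin{equation}\label{tk}
t_{2j}=s_1^{3^j},\qquad t_{2j+1}=s_2^{3^j}.
\end{equation}
Thus $t_{k+2}=t_k^3$. Result \ref{cubing} gives $[v^3,\beta]=[v,\beta]^3$ for $v\in H$. Hence, by Lemma \ref{rel}, $[t_k,\beta]$ equals $t_{k+1}$ for even $k$, and $t_{k+2}^{-1}t_{k+1}^{-1}$ for odd $k$. For either parity it follows that
\begin{equation}\label{shift}
\bigl\langle[t_k,\beta],[t_{k+1},\beta]\bigr\rangle=\langle t_{k+1},t_{k+2}\rangle.
\end{equation}
Let $T_k$ be the image of $\langle t_k,t_{k+1}\rangle$ in the abelian group $T_0=H/Z$. The map $v\mapsto[v,\beta]$ induces an endomorphism $\varphi$ of $T_0$, and $\varphi(T_k)=T_{k+1}$ by \eqref{shift}.

\begin{lemma}\label{pow}
We have $|T_k|=3^{h-k}$ for $0\le k\le h$. After interchanging $a$ and $b$ if necessary, $t_{h+1}=1$ and $t_h=z^\epsilon$ with $\epsilon\in\{0,1\}$.
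\end{lemma}
\begin{proof}
As $t_{k+2}=t_k^3$, the group $T_{k+1}$ is a subgroup of index $1$ or $3$ in $T_k$. If the index is $1$, then applying $\varphi$ repeatedly shows that $T_k=T_j$ for all $j\ge k$. In that case $T_k$ is trivial, because $t_j=1$ for large $j$. Since $|T_0|=3^h$, the first claim follows.

In particular $t_h,t_{h+1}\in Z$, and \eqref{shift} with $k=h$ gives $t_{h+1}=1$. Write $t_h=z^\epsilon$ with $\epsilon\in\{0,1,-1\}$. Interchanging $a$ and $b$ leaves $\beta$ and $z=\beta^3$ unchanged, inverts $s_1$, and inverts $s_2$ modulo $Z$. It therefore inverts every $t_k$ with $k\ge2$, and so changes the sign of $\epsilon$.
\end{proof}

For $h\ge2$ and $\epsilon\in\{0,1\}$, with $t_k$ standing for the words \eqref{tk}, define
\begin{align*}
G(h,\epsilon)=\bigl\langle s_1,s_2,\beta,z\ \big|\ &z^3=[z,s_1]=[z,s_2]=1,\quad \beta^3=[s_2,s_1]=z,\\
&[s_1,\beta]=s_2,\quad [s_2,\beta]=s_2^{-3}s_1^{-3},\quad t_h=z^\epsilon,\quad t_{h+1}=1\bigr\rangle.
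\end{align*}
In this group $\langle z\rangle$ is central of order at most $3$. Modulo $\langle z\rangle$, the elements $s_1,s_2$ generate an abelian normal subgroup of index at most $3$, whose order is at most $3^h$ by the last two relations. Hence
\begin{equation}\label{order}
|G(h,\epsilon)|\le3^{h+2}.
\end{equation}

\begin{theorem}\label{main}
Let $\cX$ be an extremal $3$-Zomorrodian curve of elliptic type and of genus $3^h+1$, and let $G$ be a Sylow $3$-subgroup of $\aut(\cX)$. Then $h\ge2$, and $G$ is isomorphic to $G(h,0)$ or to $G(h,1)$. If $h\ge3$, the two cases are distinguished as follows.
\begin{itemize}
\item[(i)] If $G\cong G(h,0)$, then $Z(G)=\langle t_{h-1}\rangle\times\langle z\rangle\cong C_3\times C_3$, and $G$ has nilpotency class $h$.
\item[(ii)] If $G\cong G(h,1)$, then $Z(G)=\langle z\rangle\cong C_3$, and $G$ has maximal nilpotency class $h+1$.
\end{itemize}
\end{theorem}
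\begin{proof}
By Lemmas \ref{gen}, \ref{rel} and \ref{pow}, we have $h\geq2$ and $G$ is a quotient of $G(h,\epsilon)$. As $|G|=3^{h+2}$, inequality \eqref{order} gives $G\cong G(h,\epsilon)$.

The group $\bar G=G/Z$ is generated by the abelian normal subgroup $T_0$ and the image of $\beta$. So its lower central series is $\bar G>T_1>\dots>T_h=1$. Since $\bar G$ is non-abelian and $T_0$ has index $3$, the center of $\bar G$ lies in $T_0$ and equals $\ker\varphi$. This kernel has order $[T_0:T_1]=3$, so it is $T_{h-1}$. As $t_{h-1}^3=t_{h+1}=1$, we obtain
$$Z\le Z(G)\le\langle t_{h-1}\rangle\times Z\cong C_3\times C_3.$$
Let $h\ge3$. Then $t_{h-1}=t_{h-3}^3$ is central in $H$, while \eqref{shift} with $k=h-1$ reads $\langle[t_{h-1},\beta]\rangle=\langle z^\epsilon\rangle$. Thus $t_{h-1}\in Z(G)$ exactly when $\epsilon=0$. In both cases $G/Z(G)\cong\bar G/T_{h-1+\epsilon}$ has class $h-1+\epsilon$, so $G$ has class $h+\epsilon$.
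\end{proof}

\begin{rem}\label{compare}
We match these presentations with those of \cite{KM}. The substitution $x=z^{-1}$ turns the presentation of $G(h,0)$ into the one in \cite[Result 2.16(ii)]{KM}, with $h=2n-1$ or $h=2n$. This is the conclusion of \cite[Theorem 5.5]{KM}.

In $G(h,1)$, put $s=\beta$ and eliminate $z=t_h$. With $h=2e-2$ or $h=2e-1$, one obtains the group with $\delta=1$ in \cite[Result 2.11]{KM}. The relations $[z,s_1]=[z,s_2]=1$ are not listed there, but they follow from the others. For even $h$, the element $z$ is a power of both $s_1$ and $s$, which generate the group. For odd $h$, we have $z=s_2^{3^{e-1}}$ with $e\ge2$, so $z^{s_1}=(s_2z)^{3^{e-1}}=z$. This gives \cite[Theorem 5.6]{KM}, and shows that the values $\delta=0,2$ allowed there can be omitted.
\end{rem}

\section{Infinite families of extremal curves}\label{families}
\subsection{Elliptic type}
Let $\cE$ be the elliptic curve $Y^2+Y=X^3$ with origin $O$ at infinity, and let $\omega$ multiply $X$ by a primitive cube root of unity. Put $\pi=\omega-1$. By \eqref{omega} we have $\pi^2=-3\omega$, so $\pi$ is unramified of degree $3$ and $\ker\pi^2=\cE[3]$. The maps $P\mapsto\omega^i(P)+Q$ with $Q\in\ker\pi^k$ form a group $A_k$ of order $3^{k+1}$.

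By Result \ref{ell}(iii), there is a function $f$ with divisor $\sum_{R\in\cE[3]}(R)-9(O)$. Each $\alpha\in A_2$ permutes $\cE[3]$. Hence $(f\circ\alpha)/f$ has divisor $9(O)-9(R)$, where $R=\alpha^{-1}(O)\in\cE[3]$. Since $3(O)-3(R)$ is principal,
\begin{equation}\label{iscube}
(f\circ\alpha)/f\ \text{ is a cube in }\K(\cE)\text{ for every }\alpha\in A_2.
\end{equation}

\begin{proposition}\label{exist}
For every $h\ge2$ and $\epsilon\in\{0,1\}$ there is an extremal $3$-Zomorrodian curve $\cX$ of elliptic type and of genus $3^h+1$ such that a Sylow $3$-subgroup of $\aut(\cX)$ is isomorphic to $G(h,\epsilon)$.
\end{proposition}
\begin{proof}
Put $\lambda=\pi^{h-1}$, and let $\cY$ be the cover $y^3=f\circ\lambda$ of $\cE$. The function $f\circ\lambda$ has order $1$ or $-8$ at the points of $\ker\pi^{h+1}$, and order $0$ elsewhere. So $\gg(\cY)=3^{h+1}+1$ by Result \ref{kummer}.

For $\alpha\in A_{h+1}$ we have $\lambda\circ\alpha=\alpha'\circ\lambda$ with $\alpha'\in A_2$. By \eqref{iscube}, $\alpha$ has three lifts to $\cY$, namely
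$$(P,y)\mapsto\bigl(\alpha(P),\,v(\lambda(P))\,y\bigr),\qquad\text{where } v^3=(f\circ\alpha')/f.$$
These lifts form a group $\Gamma$ of order $3^{h+3}$, in which the Galois group $Z$ of $\cY\to\cE$ is central. Thus $\cY$ is extremal of elliptic type. Take $Q\ne O$ in $\ker\pi$. As $\omega(Q)=Q$ and $\lambda(Q)=O$, the map $(P,y)\mapsto(P+Q,y)$ is a central element of $\Gamma$ outside $Z$. By Theorem \ref{main}, $\Gamma\cong G(h+1,0)$ and $Z(\Gamma)=\langle t_h\rangle\times\langle z\rangle$.

Let $N=\langle t_hz^{-\epsilon}\rangle$, a central subgroup of order $3$. Its generator induces a nontrivial translation of $\cE$, so $N$ has no fixed point on $\cE$ or on $\cY$. By \eqref{eqRH}, $\cX=\cY/N$ has genus $3^h+1$, and its quotient by $ZN/N$ is elliptic. The group $\Gamma/N\le\aut(\cX)$ has order $3^{h+2}$, and its generators satisfy the relations of $G(h,\epsilon)$. By \eqref{order}, the two groups are isomorphic.
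\end{proof}

\subsection{Non-elliptic type}
\begin{proposition}\label{nonell}
For every $m\ge1$ there is an extremal $3$-Zomorrodian curve of genus $3^{20m+2}+1$ which is not of elliptic type.
\end{proposition}
\begin{proof}
Proposition \ref{exist} provides a curve $\cX$ of genus $10$ with an automorphism group $G$ of order $81$. Let $\cY\to\cX$ be the cover in Result \ref{unram} for $n=3^m$. It is unramified of degree $3^{20m}$, so $\gg(\cY)=3^{20m+2}+1$. Every element of $G$ extends to the algebraic closure of $\K(\cX)$, and any such extension preserves $\K(\cY)$ by maximality. The lifts of $G$ to $\cY$ therefore form a group $\Gamma$ of order $3^{20m+4}$, and $\cY$ is extremal.

For a curve of elliptic type, a Sylow $3$-subgroup has the subnormal series $1<Z<\langle s_2\rangle Z<H<\langle H,\beta\rangle$ with cyclic factors. Hence each of its subgroups can be generated by four elements. This fails for $\Gamma$, which contains $C_n^{\,20}$.
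\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl} N.~Blackburn, On a special class of $p$-groups, \emph{Acta Math.} \textbf{100} (1958), 45--92.
\bibitem{HKT} J.W.P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, Princeton (2008).
\bibitem{KM} G.~Korchm\'aros and M.~Montanucci, Large odd prime power order automorphism groups of algebraic curves in any characteristic, arXiv:1810.07506 (2018). Statement numbers refer to the arXiv version.
\bibitem{Mac} A.M.~Macbeath, On a theorem of Hurwitz, \emph{Proc. Glasgow Math. Assoc.} \textbf{5} (1961), 90--96.
\bibitem{MZ} C.L.~May and J.~Zimmerman, The symmetric genus of large odd order groups, \url{https://tigerweb.towson.edu/zimmer/papers/largeoddordergroupsrevhjm.pdf}.
\bibitem{PS} R.~Pries and K.~Stevenson, A survey of Galois theory of curves in characteristic $p$, in \emph{WIN -- Women in Numbers}, Fields Inst. Commun. \textbf{60}, Amer. Math. Soc., Providence (2011), 169--191.
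\bibitem{Qu} H.~Qu, S.~Yang, M.~Xu and L.~An, Finite $p$-groups with a minimal non-abelian subgroup of index $p$ (I), \emph{J. Algebra} \textbf{358} (2012), 178--188.
\bibitem{Sil} J.H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, second edition, Graduate Texts in Mathematics \textbf{106}, Springer (2009).
\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, Springer, Berlin (1993).
\bibitem{TW} E.~Tyszkowska and A.~Weaver, Exceptional points in the elliptic-hyperelliptic locus, arXiv:math/0703473 (2007).
\bibitem{Xu} M.~Xu, L.~An and Q.~Zhang, Finite $p$-groups all of whose non-abelian proper subgroups are generated by two elements, \emph{J. Algebra} \textbf{319} (2008), 3603--3620.
\bibitem{zr} R.~Zomorrodian, Nilpotent automorphism groups of Riemann surfaces, \emph{Trans. Amer. Math. Soc.} \textbf{288} (1985), 241--255.
\bibitem{zr1} R.~Zomorrodian, Classification of $p$-groups of automorphisms of Riemann surfaces and their lower central series, \emph{Glasgow Math. J.} \textbf{29} (1987), 237--244.
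\end{thebibliography}
\end{document}
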